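\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Ham}{\mathrm{H}}
\newcommand{\Po}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NCh}{\mathrm{P}^{\wedge\mathrm{nc}}_{\hbar}}
\newcommand{\NCg}{\widehat{\mathrm{P}}^{\mathrm{nc}}_{\gamma,\nu}}
\newcommand{\Inv}{\widehat{\mathrm{P}}_N^{\,\mathfrak{gl}_N}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Transpositions and the quantized Loday-Quillen-Tsygan theorem}
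\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginot, Gwilliam, Hamilton and Zeinalian showed that the Loday-Quillen-Tsygan map of a cyclic $A_\infty$-algebra can be quantized in the Batalin-Vilkovisky formalism. We give a short, self-contained proof. If two contracted letters are overwritten by the unit instead of being deleted, then the noncommutative Laplacian and the Laplacian on matrices are given by the same sum over transpositions, and the theorem follows. We also give an elementary proof of their criterion for extending a quantization at all ranks $N$ at once.
\end{abstract}

\maketitle

\section{Introduction}

A cyclic word determines a function of $N\times N$ matrices: put a matrix in place of each letter and take the trace. Loday and Quillen \cite{LQ} and Tsygan \cite{Ts} used this construction to compare the cyclic homology of an algebra $A$ with the Lie algebra homology of $\gl_N(A)$. When $A$ is a cyclic $A_\infty$-algebra with an odd inner product, the cochains on each side carry a Batalin-Vilkovisky (BV) Laplacian. The main theorem of Ginot, Gwilliam, Hamilton and Zeinalian \cite[Theorems 4.11 and 4.13]{GGHZ} says that the Loday-Quillen-Tsygan (LQT) map extends, in two ways, to a map between the resulting differential graded Lie algebras. Their partial converse \cite[Theorems 7.3 and 7.5]{GGHZ} says that these maps, taken over all $N$, detect the obstructions to quantization. We reprove all four statements.

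The proof in \cite{GGHZ} factors the map through the cyclic words of $\Mat_N(A)$. It handles the first factor by a theorem of Hamilton on open topological field theories, together with a computation of the field theory of the matrix algebra. Later work \cite{GHZ,Ul} quotes this step. The most direct earlier argument that we know is Barannikov's \cite[\S 2]{Ba2}, for $\gl(N|N)$, where the trace of the identity is zero. He differentiates a product of two traces and matches three resulting sums with three parts of the noncommutative Laplacian, treating adjacent letters separately. Perry and Pulmann \cite{PP} extend his result to quivers.

\subsection{Why should the two Laplacians agree?}

Both Laplacians contract a pair of letters in all possible ways. Deleting the pair changes the set of positions and may leave a word empty, which is what leads to separate cases. We keep every position and write the unit in the two that were contracted. A product of cyclic words is then a permutation $\tau$ of the positions together with a tensor $u$, and on both sides the Laplacian is
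\[ (\tau,u)\longmapsto\sum_{p<q}\bigl(\tau\circ(p\,q),\;c_{pq}u\bigr), \]
where $c_{pq}$ is the contraction. On the matrix side the reason is that contracting the entries $a_{ij}$ and $b_{kl}$ gives $\delta_{il}\delta_{kj}$. These are two entries of the identity matrix, with the column indices exchanged.

This is the only matrix computation in the proof of the main theorem. It accounts at once for the bracket, the cobracket and the powers of $N$, for any number of traces. No field theory, Morita map, invariant theory or Lie bialgebra axiom is used. In fact the axioms, and the compatibility of the Morita map, follow from the same formula (Remarks \ref{rem_axioms} and \ref{rem_morita}).

The ingredients have precedents. Indexing products of traces by permutations is classical \cite[Chapter 9]{Lo}, and is used in \cite{Ba2}. Barannikov \cite[\S 9]{Ba1} describes contraction as multiplication by a transposition followed by the erasure of two elements. L\'evy \cite{Le} expresses the Laplacian of $U(N)$ on products of traces as a sum of transpositions. Permutations decorated by elements of a unital algebra occur in the wheelgebras of Ginzburg and Schedler \cite{GS}. Our contribution is the observation that omitting the erasure reduces the theorem to one identity.

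\subsection{Layout of the paper}

Section \ref{sec_BV} contains the definitions. Section \ref{sec_LQT} proves the quantized LQT theorem. Section \ref{sec_largeN} proves the partial converse by linear algebra, without appeal to the classical LQT theorem or to general obstruction theory.

\subsection{Notation and conventions}

The ground field $\K$ has characteristic zero, and vector spaces are $\mathbb{Z}/2$-graded. We write $\Mat_N=\Mat_N(\K)$ and $\gl_N=\gl_N(\K)$. Permutations in the symmetric group $\Sy_n$ are composed from right to left. The symbol $\pm$ always means the Koszul sign of the reordering of letters between the two sides of a formula, including the letters that appear inside a pairing. Such signs multiply under successive reorderings. Results of \cite{GGHZ} are numbered as in the arXiv version.

\section{The Batalin-Vilkovisky formalism for cyclic words and matrices}\label{sec_BV}

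This section sets out the objects of \cite[\S\S 3--4]{GGHZ}. Fix a finite-dimensional space $V$ with an odd symplectic form, and let $\omega$ be the inverse form on $W:=V^*$. We call homogeneous elements of $W$ \emph{letters}. For letters $a$ and $b$ we have $\omega(a,b)=\omega(b,a)$, and this is zero unless their parities are opposite.

\subsection{The noncommutative formalism}

Let $\Ham:=\bigoplus_{n\geq0}[W^{\otimes n}]_{\mathbb{Z}/n}$ be the space of cyclic words. It splits as $\K\nu\oplus\Ham_+$, where $\nu$ is the empty word. Kontsevich's bracket and Movshev's cobracket are
\begin{align}
\{(a_1\cdots a_m),(b_1\cdots b_n)\}&:=\sum_{p,q}\pm\,\omega(a_p,b_q)\,(a_{p+1}\cdots a_{p-1}b_{q+1}\cdots b_{q-1}),\label{eqn_join}\\
\nabla(a_1\cdots a_n)&:=\sum_{p<q}\pm\,\omega(a_p,a_q)\,(a_{p+1}\cdots a_{q-1})(a_{q+1}\cdots a_{p-1}),\label{eqn_cut}
\end{align}
with indices read cyclically. Both extend to the symmetric algebra $S(\Ham)$ by the Leibniz rule. For cyclic words $h_1,\ldots,h_r$ put
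\[ \delta(h_1\cdots h_r):=\sum_{s<t}\pm\{h_s,h_t\}\,h_1\cdots\widehat{h_s}\cdots\widehat{h_t}\cdots h_r. \]
The noncommutative Laplacian is $D:=\delta+\nabla$. It has one term for each pair of letters. The pairs in a product $fg$ with one letter in each factor make up the bracket, so
\begin{equation}\label{eqn_BV}
\{f,g\}=D(fg)-(Df)g-(-1)^{|f|}f\,Dg.
\end{equation}

\subsection{The commutative formalism}

Give $V\otimes\Mat_N$ the product of the symplectic form with the trace pairing. Its dual $W_N$ is spanned by the functions $a_{ij}(v\otimes X):=a(v)X_{ij}$, for $a\in W$. The matrix units $E_{ij}$ and $E_{ji}$ are dual under the trace pairing, so the inverse form is
\begin{equation}\label{eqn_form}
\omega(a_{ij},b_{kl})=\omega(a,b)\,\delta_{il}\delta_{kj}.
\end{equation}
The Laplacian on $\Po_N:=S(W_N)$, and on its completion $\widehat{\Po}_N$ by degree, is
\begin{equation}\label{eqn_Delta}
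\Delta(z_1\cdots z_n):=\sum_{p<q}\pm\,\omega(z_p,z_q)\,z_1\cdots\widehat{z_p}\cdots\widehat{z_q}\cdots z_n,\qquad z_k\in W_N.
\end{equation}
The odd Poisson bracket is given by \eqref{eqn_BV} with $\Delta$ in place of $D$. Both operations preserve $\gl_N$-invariants, because the form is invariant.

\begin{defi}
The \emph{multi-trace map} is the algebra map $\Tr_N:S(\Ham)\to\Po_N^{\gl_N}$ given by
\[ (a_1\cdots a_n)\mapsto\sum_{i_1,\ldots,i_n}(a_1)_{i_1i_2}(a_2)_{i_2i_3}\cdots(a_n)_{i_ni_1},\qquad\nu\mapsto N. \]
It sends a product of words of total length $n$ to a polynomial of degree $n$. Its restriction to products of nonempty words, completed by length, is the \emph{LQT map}.
\end{defi}

\subsection{Cyclic infinity-structures}

Let $A$ be a cyclic $A_\infty$-algebra with odd inner product. As in \cite{GGHZ}, this includes the requirement that $A$ be finite-dimensional. Take $V:=\Sigma A$. For $k\geq2$ the form $\langle m_{k-1}(-,\ldots,-),-\rangle$ suspends to a cyclically invariant tensor $\alpha_k\in W^{\otimes k}$. The structure is recorded by the even series of cyclic words $\tilde m:=\sum_k\frac1k\alpha_k$. The $A_\infty$-relations read $\{\tilde m,\tilde m\}=0$, and $-\{\tilde m,-\}$ is the cyclic differential.

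The corresponding tensor for $\Mat_N(A)$ is $\alpha_k\otimes t_k$, where $t_k(X_1,\ldots,X_k):=\Tr(X_1\cdots X_k)$. Summing it over the $(k-1)!$ orderings of its first $k-1$ arguments gives the tensor $\beta_k$ of the commutator $L_\infty$-algebra $\gl_N(A)$. This structure is recorded by $\tilde l_N:=\sum_k\frac1{k!}\beta_k\in\widehat{\Po}_N$, and $-\{\tilde l_N,-\}$ is the Chevalley-Eilenberg differential. All the orderings have the same image $\Tr_N(\alpha_k)$ in the symmetric algebra, so
\begin{equation}\label{eqn_action}
\tilde l_N=\Tr_N(\tilde m).
\end{equation}

\section{Transpositions and the Loday-Quillen-Tsygan map}\label{sec_LQT}

In this section we write $D$ as a sum over transpositions, recognize the same sum on matrices, and deduce the main theorem.

\subsection{Contraction without deletion}

Adjoin an even element $\one$ to form $U:=W\oplus\K\one$ and $U_N:=W_N\oplus\K\one$, and let $\one$ pair to zero with everything under $\omega$. Inside a word, $\one$ stands for the unit of the tensor algebra. In particular, a cyclic word made up entirely of $\one$'s is $\nu$. In what follows $u=u_1\otimes\cdots\otimes u_n$, where each $u_k$ is a letter or $\one$, and all constructions are extended linearly.

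\begin{defi}
For $p<q$, define $c_{pq}$ on $U^{\otimes n}$, and likewise on $U_N^{\otimes n}$, by
\[ c_{pq}u:=\pm\,\omega(u_p,u_q)\;u_1\otimes\cdots\otimes\underset{p}{\one}\otimes\cdots\otimes\underset{q}{\one}\otimes\cdots\otimes u_n. \]
For $\tau\in\Sy_n$ with cycle decomposition $(k_1\ldots k_s)\cdots(l_1\ldots l_t)$, fixed points included, put
\[ [\tau;u]:=\pm\,(u_{k_1}\cdots u_{k_s})\cdots(u_{l_1}\cdots u_{l_t})\in S(\Ham). \]
\end{defi}

The Koszul sign makes $[\tau;u]$ independent of how the cycles are written. These elements span $S(\Ham)$.

\begin{lemma}\label{lem_D}
We have $D[\tau;u]=\sum_{p<q}[\tau\circ(p\,q);c_{pq}u]$.
\end{lemma}

\begin{proof}
We compare the terms belonging to a pair $p<q$. If $u_p$ or $u_q$ is $\one$, the pair contributes to neither side. Otherwise, write the cycles of $\tau$ through $p$ and $q$ first. For possibly empty strings $B$ and $C$,
\[ (p\,B\,q\,C)\circ(p\,q)=(q\,B)(p\,C),\qquad (p\,B)(q\,C)\circ(p\,q)=(q\,B\,p\,C), \]
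and the other cycles are unchanged. Putting $\one$ in positions $p$ and $q$ gives $(u_B)(u_C)$ and $(u_Bu_C)$, which are the terms of \eqref{eqn_cut} and \eqref{eqn_join}. On both sides the coefficient is $\omega(u_p,u_q)$ times the Koszul sign for reordering $u_1,\ldots,u_n$ as $u_p,u_q,u_B,u_C$, followed by the other cycles.
\end{proof}

\begin{example}
Let $x$ be even and $\omega(x,\xi)=1$. Composing $(1\,2\,3\,4)$ with $(1\,4)$, $(2\,4)$ and $(3\,4)$ gives $(1)(2\,3\,4)$, $(1\,2)(3\,4)$ and $(1\,2\,3)(4)$. Hence
\[ D(xxx\xi)=(\one)(xx\one)+(x\one)(x\one)+(xx\one)(\one)=2\nu(x^2)+(x)(x). \]
\end{example}

\subsection{Comparing the Laplacians}

\begin{prop}\label{prop_BV}
For every $N\geq1$ we have $\Delta\Tr_N=\Tr_N D$, and $\Tr_N$ preserves brackets.
\end{prop}

\begin{proof}
Give $\one$ the entries of the identity matrix, $\one_{ij}:=\delta_{ij}\one$, and put
\[ u^\tau:=\sum_{i_1,\ldots,i_n=1}^N(u_1)_{i_1i_{\tau(1)}}\otimes\cdots\otimes(u_n)_{i_ni_{\tau(n)}}\in U_N^{\otimes n}. \]
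Let $\mu:U_N^{\otimes n}\to\Po_N$ be multiplication, with $\one\mapsto1$. Grouping the factors by cycles shows that $\Tr_N[\tau;u]=\mu(u^\tau)$, and \eqref{eqn_Delta} says that $\Delta\mu=\sum_{p<q}\mu\,c_{pq}$.

By \eqref{eqn_form}, the operator $c_{pq}$ multiplies each summand of $u^\tau$ by $\pm\,\omega(u_p,u_q)$ and replaces its factors
\[ (u_p)_{i_pi_{\tau(p)}},\quad(u_q)_{i_qi_{\tau(q)}}\qquad\text{by}\qquad\one_{i_pi_{\tau(q)}},\quad\one_{i_qi_{\tau(p)}}. \]
The sign is the one in $c_{pq}u$, since matrix indices do not affect parity. That is,
\begin{equation}\label{eqn_key}
c_{pq}(u^\tau)=(c_{pq}u)^{\tau\circ(p\,q)}.
\end{equation}
Applying $\mu$, summing over $p<q$ and using Lemma \ref{lem_D}, we get
\[ \Delta\Tr_N[\tau;u]=\sum_{p<q}\Tr_N[\tau\circ(p\,q);c_{pq}u]=\Tr_ND[\tau;u]. \]
Since $\Tr_N$ is multiplicative, it preserves brackets by \eqref{eqn_BV}.
\end{proof}

\subsection{The two quantizations}

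It remains to insert the formal parameters $\hbar$ and $\gamma$, which are even. Let $S^r(\Ham)_n$ be the finite-dimensional space spanned by products of $r$ cyclic words, possibly empty, of total length $n$.

\begin{defi}
The two noncommutative differential graded Lie algebras of \cite{GGHZ} are
\begin{align*}
\NCh&:=\K[\hbar]\otimes\bigoplus_{r\geq0}\prod_{n\geq0}S^r(\Ham)_n,&&\text{with differential }\hbar(\delta+\nabla),\\
\NCg&:=\prod_{g\geq0,\ r\geq1,\ n\geq0}\gamma^gS^r(\Ham)_n,&&\text{with differential }\nabla+\gamma\delta.
\end{align*}
The commutative one is $\Inv[[\hbar]]$, with differential $\hbar\Delta$. All brackets are linear in the parameters. We give $\gamma^gS^r(\Ham)$ the \emph{order} $2g+r-1$ and $\hbar^p\Inv$ the order $p$, and we define
\[ \Theta_N(\gamma^gf):=\hbar^{2g+r-1}\Tr_N(f),\qquad f\in S^r(\Ham). \]
\end{defi}

In the notation of \cite{GGHZ}, the $\hbar$-linear extension of $\Tr_N$ is $\widehat\sigma_\hbar\circ\widehat{\mathcal M}_\hbar$, and $\Theta_N$ is $\sigma_K\circ\widehat{\mathcal M}_{\gamma,\nu}$.

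\begin{theorem}[The quantized LQT theorem]\label{thm_main}
Let $A$ be a cyclic $A_\infty$-algebra with odd inner product, with or without a unit. For every $N\geq1$, the maps
\[ \Tr_N:\NCh\longrightarrow\Inv[[\hbar]]\qquad\text{and}\qquad\Theta_N:\NCg\longrightarrow\Inv[[\hbar]] \]
are maps of differential graded Lie algebras that intertwine $\{\tilde m,-\}$ with $\{\tilde l_N,-\}$. On terms free of $\hbar$ and $\nu$, the first is the LQT map. If $A$ has finitely many nonzero operations, the same holds for $\Tr_N:S(\Ham)[\hbar]\to\Po_N^{\gl_N}[\hbar]$.
\end{theorem}

\begin{proof}
The map $\Tr_N$ preserves length, while the Laplacians and brackets lower total length by exactly two. So Proposition \ref{prop_BV} extends term by term to $\bigoplus_r\prod_nS^r(\Ham)_n$. Hence $\Tr_N$ is a map of differential graded Lie algebras, with or without completion.

In both $\NCg$ and $\Inv[[\hbar]]$, the bracket adds orders and the differential raises the order by one. On the part of order $p$, the map $\Theta_N$ sets $\gamma=1$ and applies $\hbar^p\Tr_N$. Setting $\gamma=1$ turns $\nabla+\gamma\delta$ into $D$, so $\Theta_N$ is also a map of differential graded Lie algebras.

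Both maps send $\tilde m$ to $\tilde l_N$ by \eqref{eqn_action}, so they intertwine the brackets with these elements. The statement about the LQT map holds by definition.
\end{proof}

The next two remarks are by-products and were not used above.

\begin{rem}\label{rem_axioms}
Lemma \ref{lem_D} also shows why the domains are differential graded Lie algebras. If $\{p,q\}$ meets $\{r,s\}$, then $c_{pq}c_{rs}=0$. If the pairs are disjoint, then the transpositions commute, while $c_{pq}$ and $c_{rs}$ anticommute because each contracted pair is odd. Thus $D^2=0$. As in any BV algebra, applying $D$ to \eqref{eqn_BV} shows that $D$ is a derivation of the bracket, and applying it to the Leibniz rule then gives the Jacobi identity. Sorting terms by the number of words shows that $\delta$ and $\nabla$ are anticommuting differentials, each a derivation of the bracket.
\end{rem}

\begin{rem}\label{rem_morita}
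The Morita map of \cite{GGHZ}, from products of cyclic words in $W$ to products of cyclic words in $W_N$, is $[\tau;u]\mapsto[\tau;u^\tau]$. By \eqref{eqn_key} and Lemma \ref{lem_D} it commutes with $D$. It preserves the number of words, so it commutes with $\delta$ and $\nabla$ separately. This recovers \cite[Lemma 4.6 and Theorem 4.9]{GGHZ}, the step for which open topological field theory was used.
\end{rem}

\section{Quantization in the large $N$ limit}\label{sec_largeN}

In this section we prove the partial converse to Theorem \ref{thm_main}. Extending a quantization by one order means solving one linear equation, and we show that matrices detect whether it can be solved.

\subsection{The stable range}

We need one classical fact from invariant theory, cf.\ \cite[Chapter 9]{Lo}. We include the standard short proof for this range.

\begin{lemma}\label{lem_stable}
For $N\geq n$, the map $\Tr_N$ is an isomorphism from the length $n$ part of $S(\Ham_+)$ to $S^n(W_N)^{\gl_N}$.
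\end{lemma}

\begin{proof}
A product of nonempty cyclic words is a list of letters together with a permutation, up to renumbering. So $\tau\otimes u\mapsto[\tau;u]$ identifies the source with $[\K[\Sy_n]\otimes W^{\otimes n}]_{\Sy_n}$, where $\Sy_n$ acts on itself by conjugation. In characteristic zero, the trace pairing identifies the target with $[\mathcal E\otimes W^{\otimes n}]_{\Sy_n}$, where $\mathcal E:=\mathrm{End}_{\gl_N}((\K^N)^{\otimes n})$. By the formula for $u^\tau$, the map $\Tr_N$ is induced by sending $\tau$ to the operator $v_1\otimes\cdots\otimes v_n\mapsto v_{\tau(1)}\otimes\cdots\otimes v_{\tau(n)}$. We must show that these operators form a basis of $\mathcal E$.

Any $\phi\in\mathcal E$ preserves weight spaces and commutes with the exponentials of the nilpotent operators $cE_{ij}$, $i\neq j$. So it commutes with $X^{\otimes n}$ when $X$ is diagonal or a transvection. By Gaussian elimination it does so for every $X\in\Mat_N$. Put $e:=e_1\otimes\cdots\otimes e_n$. Every decomposable tensor has the form $X^{\otimes n}e$, so $\phi$ is determined by $\phi(e)$. Finally, $\phi(e)$ lies in the weight space of $e$, and the $n!$ permutations of $e$ are a basis of that space.
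\end{proof}

The use of polynomial dependence on $N$ in the next proof is taken from \cite[Lemma 7.2]{GGHZ}.

\begin{prop}\label{prop_detect}
Let $R\in\NCg$ be homogeneous of order $p$. If $\Theta_NR\in\{\tilde l_N,\hbar^p\Inv\}$ for infinitely many $N$, then $R=\{\tilde m,\xi\}$ for some $\xi$ of order $p$.
\end{prop}

\begin{proof}
Let $C$ be the completion of $S(\Ham_+)$ by length, and put $b:=\{\tilde m,-\}$. The words of $\tilde m$ have length at least two, so $b$ never lowers length and preserves the number of nonempty words. Likewise $\{\tilde l_N,-\}$ never lowers degree. Write
\[ R|_{\gamma=1}=\sum_{j=0}^{p+1}\nu^jR_j,\qquad R_j\in C. \]
The operator $b$ is linear in $\gamma$ and $\nu$, and in order $p$ the power of $\gamma$ is determined by $j$ and the number of nonempty words. It therefore suffices to show that each $R_j$ lies in $bC$.

Let $C'$ be the space of linear forms on $C$ that depend only on terms of bounded length. Then $C=(C')^*$, and $b$ is the transpose of the operator $\lambda\mapsto\lambda b$ on $C'$. The image of a transpose is the annihilator of the kernel. So we need only show that $\lambda(R_j)=0$ whenever $\lambda\in C'$ and $\lambda b=0$.

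Suppose that $\lambda$ depends only on lengths at most $n$. Take $N\geq n$ as in the hypothesis, so that $\Tr_N(\sum_jN^jR_j)=\{\tilde l_N,f\}$ with $f$ invariant. Work modulo terms of length greater than $n$. By Lemma \ref{lem_stable} we have $f\equiv\Tr_N\eta$ for some $\eta\in C$, and then $\{\tilde l_N,f\}\equiv\Tr_N(b\eta)$ by Theorem \ref{thm_main}. The same lemma now gives $\sum_jN^jR_j\equiv b\eta$. Hence $\sum_jN^j\lambda(R_j)=0$. This holds for infinitely many $N$, so every $\lambda(R_j)$ is zero.
\end{proof}

\subsection{Extending quantizations and morphisms}

Write $d$ for the differential of $\NCg$. A \emph{level $k$ quantization} of $\tilde m$ is an even element $x=\tilde m+x_1+\cdots+x_k$, with $x_i$ of order $i$, such that $dx+\frac12\{x,x\}$ vanishes in orders at most $k$. A \emph{level $k$ morphism} from $x$ to $x'$ is an odd element $y=y_1+\cdots+y_k$, with $y_i$ of order $i$, such that $x'$ agrees in orders at most $k$ with
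\[ \exp(y)\cdot x:=x+\sum_{i\geq0}\frac1{(i+1)!}\{y,-\}^i\bigl(dy+\{y,x\}\bigr). \]
To \emph{extend} either one is to reach level $k+1$ by adding a term of order $k+1$. The same definitions apply to $\tilde l_N$ in $\Inv[[\hbar]]$.

\begin{theorem}
Let $A$ be as in Theorem \ref{thm_main}.
\begin{enumerate}
\item A level $k$ quantization $x$ of $\tilde m$ extends if and only if $\Theta_Nx$ extends for every $N\geq1$.
\item Let $x$ and $x'$ be level $k+1$ quantizations of $\tilde m$. A level $k$ morphism $y$ from $x$ to $x'$ extends if and only if the morphism $\Theta_Ny$ from $\Theta_Nx$ to $\Theta_Nx'$ extends for every $N\geq1$.
\end{enumerate}
In both cases it suffices to have an extension for infinitely many $N$.
\end{theorem}

\begin{proof}
Let $R$ be the order $k+1$ part of $dx+\frac12\{x,x\}$ in case (1), and of $\exp(y)\cdot x-x'$ in case (2). Brackets add orders and $d$ raises the order. So adding a term $\xi$ of order $k+1$ to $x$, respectively to $y$, leaves the lower orders unchanged and replaces $R$ by $R+\{\tilde m,\xi\}$. An extension therefore exists exactly when
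\[ R+\{\tilde m,\xi\}=0 \]
has a solution of order $k+1$. (Any solution can be replaced by its component of the required parity.) By Theorem \ref{thm_main}, the corresponding equation at rank $N$ is $\Theta_NR+\{\tilde l_N,\xi_N\}=0$. A solution $\xi$ gives solutions $\xi_N=\Theta_N\xi$ for all $N$, and Proposition \ref{prop_detect} gives the converse.
\end{proof}

\end{document}
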